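\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}
\begin{document}
\title{A short proof of Booker's theorem on signs of Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Booker's theorem that, for suitable levels, the
signs of the Fourier coefficients determine a real linear combination of
newforms up to a positive factor.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ and $g$ be non-zero cusp forms whose Fourier coefficients $a_f(n)$
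and $a_g(n)$ are real and, once $n$ is large, never of opposite sign. Must
$f$ be a multiple of $g$? For newforms, questions of this kind were studied
by Kowalski, Lau, Soundararajan, and Wu \cite{KLSW} and by Matom\"aki
\cite{Matomaki}, using the coefficients at primes. Gun, Kohnen, and Rath
\cite{GKR} studied the problem without assuming that $f$ and $g$ are
eigenforms, provided that their weights differ.

The hardest case is that of two forms in the same space, since $g$ may then
be an arbitrarily small perturbation of $f$. It is covered by the following
result \cite[Theorem~1.1]{Booker}, of which we give a simpler proof.

\begin{theorem}[Booker]\label{thm:main}
Suppose that neither $16$ nor the square of any odd prime divides
$\lcm(M,N)$, where $M,N\in\N$. For non-zero
$f\in S_k^{\rm new}(\Gamma_0(M))$ and $g\in S_\ell^{\rm new}(\Gamma_0(N))$
with real Fourier coefficients, these two conditions are equivalent:
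\begin{enumerate}
\item $a_f(n)a_g(n)<0$ for only finitely many $n\in\N$;
\item $(M,k)=(N,\ell)$ and $g=cf$ for some $c>0$.
\end{enumerate}
In particular, unless $f$ and $g$ are proportional, $a_f(n)a_g(n)$ is
positive infinitely often and negative infinitely often.
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item Examples in \cite[Remarks~1.2]{Booker} show that one cannot simply
drop the hypothesis on the levels or admit oldforms. We use the hypothesis on
the levels only to rule out twists, in Lemma~\ref{lem:twist}.
\item Our proof looks only at squarefree $n$. Let $d$ be the number of
normalized newforms lying in at least one of the two spaces. If $f$ and $g$
are not proportional, we find that $a_f(n)a_g(n)/n^{\frac{k+\ell}{2}-1}$ has
a negative limit along a sequence of products of $d-1$ distinct primes, all
tending to infinity. This also gives the stronger form of the theorem noted
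in \cite[Remarks~1.2(3)]{Booker}.
\item Booker's arguments have two by-products that we do not recover. When
$(M,k)\ne(N,\ell)$ they find opposite signs at primes, and when
$(M,k)=(N,\ell)$ they allow the prime factors of $n$ to be fixed in advance.
\end{enumerate}
\end{remarks}

As in \cite{Booker}, the main input is the Sato--Tate law for pairs of
newforms. For a normalized newform $\varphi$ of weight $k$ and trivial
character, put $\lambda_\varphi(n)=a_\varphi(n)/n^{\frac{k-1}{2}}$. This
function is real and multiplicative, and $|\lambda_\varphi(p)|\le2$ for all
primes $p$ by Deligne's bound \cite{Deligne}. Let $\varphi$ and $\psi$ be two
such newforms, of any weights and levels, and assume that neither has CM and
neither is a twist of the other by a Dirichlet character. Wong
\cite[Theorem~1.1]{Wong}, building on \cite{BGG}, proved that for all closed
intervals $I,J\subseteq[-2,2]$,
\begin{equation}\label{eq:ST}
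\lim_{X\to\infty}
\frac{\#\{p\le X:\lambda_\varphi(p)\in I,\ \lambda_\psi(p)\in J\}}{\pi(X)}
=\mu(I)\mu(J),
\quad\text{where }
\mu(I)=\frac1{2\pi}\int_I\sqrt{4-t^2}\,dt.
\end{equation}
(An effective version is due to Thorner \cite{Thorner}.)

The difficulty is that $f$ and $g$ may involve many newforms, whereas
\eqref{eq:ST} controls only two at a time. For $(M,k)=(N,\ell)$, Booker
overcomes this by proving that the vectors of Hecke eigenvalues are dense in
projective space. That takes Serre's theorem on vanishing coefficients, a
$p$-adic study of rational relations between the Sato--Tate angles,
Kronecker's theorem, and the inverse function theorem. For
$(M,k)\ne(N,\ell)$ he gives a separate argument, using Ramakrishnan's lift to
$\GL(4)$ and the Rankin--Selberg method.

We need none of these steps, and we treat both cases together. The point is
that two vectors are proportional as soon as their $2\times2$ minors vanish,
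so it is enough to isolate two newforms at a time. A union bound applied to
\eqref{eq:ST} gives primes at which one chosen newform has a tiny eigenvalue
while the others do not. Multiplying $d-2$ such primes suppresses all but two
of the newforms, and one more prime controls the remaining pair. The use of
multiplicativity, with factors that vanish in exactly one coordinate, comes
from the proof of \cite[Proposition~3.3]{Booker}, where such factors are built
from prime powers and serve to make a Jacobian matrix diagonal. What is new
here is to obtain them directly from primes, and to use them to reduce to two
dimensions.

\section{Limit points along the primes}
Let $\varphi_1,\ldots,\varphi_d$ be the distinct normalized newforms in
$S_k^{\rm new}(\Gamma_0(M))\cup S_\ell^{\rm new}(\Gamma_0(N))$. Write
$\lambda_i=\lambda_{\varphi_i}$ and
\[
\lambda(n)=\bigl(\lambda_1(n),\ldots,\lambda_d(n)\bigr)\in\R^d.
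\]
We multiply vectors coordinatewise, so that
$\lambda(mn)=\lambda(m)\lambda(n)$ for coprime $m$ and $n$, and we write
$u\cdot x$ for the scalar product. We first check a standard fact, also used
in \cite{Booker}, which shows that \eqref{eq:ST} applies to $\varphi_i$ and
$\varphi_j$ whenever $i\ne j$.

\begin{lemma}\label{lem:twist}
None of $\varphi_1,\ldots,\varphi_d$ has CM, and none is a twist of another.
\end{lemma}
\begin{proof}
Otherwise, for some $i$ and $j$, possibly equal, $\varphi_j$ is the newform
attached to the twist of $\varphi_i$ by a primitive character $\chi$ of
conductor $q>1$. Take a prime power $p^r>1$ exactly dividing $q$. Since
$q\not\equiv2\pmod4$ we have $p^r\ne2$, so $p^{2r}$ divides neither $M$ nor
$N$. Now, for a generic irreducible admissible representation $\sigma$ of
$\GL_2(\Q_p)$ with trivial central character, the conductor exponents satisfy
$a(\sigma\otimes\chi_p)=2a(\chi_p)$ whenever $a(\sigma)<2a(\chi_p)$; see
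\cite[Lemma~2.7]{CS}. Applied to the component of $\varphi_i$ at $p$, this
shows that $p^{2r}$ divides the level of $\varphi_j$, a contradiction.
\end{proof}

Let $P$ be the set of all limits of $\lambda(p)$ along sequences of primes
$p\to\infty$. Since $\lambda(p)$ lies in the compact set $[-2,2]^d$, every
such sequence of primes has a subsequence along which $\lambda(p)$ converges
to a point of $P$.

\begin{lemma}\label{lem:limits}
Assume that $d\ge2$.
\begin{enumerate}
\item For any $i\ne j$ and $s,t\in[-2,2]$, some $x\in P$ has $x_i=s$ and
$x_j=t$.
\item For any $i$, some $x\in P$ has $x_i=0$ and $x_j\ne0$ for all $j\ne i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:ST}, for each $m\in\N$ there is a prime $p>m$ with
$|\lambda_i(p)-s|\le\frac1m$ and $|\lambda_j(p)-t|\le\frac1m$. Passing to a
convergent subsequence gives (1).

For (2), put $I=[-\frac1m,\frac1m]$ and $J=[-\frac1d,\frac1d]$, and note that
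$\mu(J)\le\frac2{\pi d}<\frac1d$. By \eqref{eq:ST}, the primes with
$\lambda_i(p)\in I$ have density $\mu(I)$, and for each $j\ne i$, those that
also satisfy $\lambda_j(p)\in J$ have density $\mu(I)\mu(J)$. Discarding these
$d-1$ subsets leaves a set of lower density at least
\[
\mu(I)\bigl(1-(d-1)\mu(J)\bigr)>0.
\]
Hence there is a prime $p>m$ with $|\lambda_i(p)|\le\frac1m$ and
$|\lambda_j(p)|>\frac1d$ for all $j\ne i$. The lower bound does not depend on
$m$, so passing to a convergent subsequence gives (2).
\end{proof}

\section{Reduction to two newforms}
\begin{proposition}\label{prop:signs}
Let $u,v\in\R^d$ be linearly independent. Then there is a number $\eta>0$ and
a sequence $(n_m)_{m\ge1}$, with $n_m$ a product of $d-1$ distinct primes
greater than $m$, such that
\[
u\cdot\lambda(n_m)\to\eta
\quad\text{and}\quad
v\cdot\lambda(n_m)\to-\eta
\quad\text{as }m\to\infty.
\]
\end{proposition}
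\begin{proof}
We have $d\ge2$, and after renumbering we may assume that
$u_1v_2\ne u_2v_1$. For $3\le i\le d$, Lemma~\ref{lem:limits}(2) provides
$x^{(i)}\in P$ vanishing in the $i$th coordinate and in no other. Then
\[
x^{(3)}\cdots x^{(d)}=(z_1,z_2,0,\ldots,0)
\quad\text{with }z_1z_2\ne0,
\]
where for $d=2$ the empty product is $(1,1)$. The linear system
\[
u_1z_1s+u_2z_2t=\eta,\qquad v_1z_1s+v_2z_2t=-\eta
\]
has non-zero determinant, so we may fix $\eta>0$ small enough that its
solution $(s,t)$ lies in $[-2,2]^2$. By Lemma~\ref{lem:limits}(1), some
$x^{(2)}\in P$ has first two coordinates $s$ and $t$. Thus the vector
\[
w=x^{(2)}x^{(3)}\cdots x^{(d)}=(z_1s,z_2t,0,\ldots,0)
\]
satisfies $u\cdot w=\eta$ and $v\cdot w=-\eta$.

For each $m$, the definition of $P$ lets us choose primes
$m<p_2<\cdots<p_d$ with $\lambda(p_i)$ within $\frac1m$ of $x^{(i)}$ for
$2\le i\le d$. Taking $n_m=p_2\cdots p_d$, we obtain
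$\lambda(n_m)=\lambda(p_2)\cdots\lambda(p_d)\to w$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Clearly (2) implies (1), so assume
(1). Expand $f=\sum_iu_i\varphi_i$ and $g=\sum_iv_i\varphi_i$ in the newform
bases of their respective spaces, giving coefficient $0$ to any $\varphi_i$
outside the space in question. The vectors $u$ and $v$ are non-zero, and they
are real because $f$, $g$, and the $\varphi_i$ have real Fourier coefficients.
For every $n$ we have
\[
\frac{a_f(n)a_g(n)}{n^{\frac{k+\ell}{2}-1}}
=\bigl(u\cdot\lambda(n)\bigr)\bigl(v\cdot\lambda(n)\bigr).
\]
If $u$ and $v$ were linearly independent, this would tend to $-\eta^2<0$ along
the sequence in Proposition~\ref{prop:signs}, contrary to (1). Therefore
$v=cu$ for some real $c\ne0$. In particular some newform occurs in both $f$
and $g$, whence $(M,k)=(N,\ell)$ and $g=cf$.

If $c$ were negative, (1) would force $a_f(n)=0$ for all large $n$, making
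$f(z)$ a polynomial in $e^{2\pi iz}$. As $f$ is cuspidal, $f(r+iy)\to0$ as
$y\to0^+$ for every $r\in\Q$, so this polynomial would vanish at every root of
unity, and $f$ would be zero. Hence $c>0$, which proves (2). The last assertion
of the theorem follows on applying the equivalence to $(f,g)$ and to
$(f,-g)$.\qed

\end{document}
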